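\documentclass[11pt]{article}

\usepackage[a4paper, hmargin=0.9in, top=1in, bottom=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\dive}{div}

\title{The high temperature LSI by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Bauerschmidt and Bodineau proved a logarithmic Sobolev inequality (LSI), uniform in the number of spins,
  for every $O(n)$ model whose coupling matrix has spectral width less than $n$.
  We give an elementary proof of their theorem, with a smaller constant.
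  Taylor's formula, applied to one relative entropy, gives the required estimate pointwise in an auxiliary field,
  up to a divergence which integrates to zero.
  No functional inequality for the auxiliary field is needed,
  and the proof uses neither Bakry--\'Emery theory nor stochastic localisation.
\end{abstract}

\section{Main result and proof}

Let $\mu$ be the uniform probability measure on $S^{n-1}\subset\R^n$, and let $M$ be a symmetric matrix
indexed by a finite set $\Lambda$. We study the $O(n)$ model
\begin{equation} \label{e:nu}
  \nu(d\sigma) \propto e^{-(\sigma,M\sigma)/2} \prod_{x\in\Lambda} \mu(d\sigma_x).
\end{equation}
Here $(\cdot,\cdot)$ is the Euclidean inner product of $\R^{n\Lambda}$, and matrices indexed by $\Lambda$ act on
each of the $n$ spin components separately.
As $|\sigma|^2=|\Lambda|$ is constant, the spectrum of $M$ can be translated at will.
We take $M$ positive semidefinite and write $\|M\|$ for its operator norm.

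Our notation for entropies is $\ent_m(f)=m(f\log f)-m(f)\log m(f)$ and $H(\rho|m)=\rho(\log \frac{d\rho}{dm})$.
The gradient of a function of one spin is the Riemannian one when $n>1$,
while $|\nabla F(\sigma)|=|F(\sigma)-F(-\sigma)|$ when $n=1$.
We start from the same two properties of a single spin as \cite{BB}.
For all $h,w\in\R^n$, the probability measure $\mu^h(d\sigma)\propto e^{h\cdot\sigma}\mu(d\sigma)$ satisfies
\begin{align}
  \ent_{\mu^h}(F^2) &\leq \frac{2}{\gamma}\,\mu^h(|\nabla F|^2), \label{e:single}\\
  \var_{\mu^h}(w\cdot\sigma) &\leq \frac{|w|^2}{n}. \label{e:var}
\end{align}
In \eqref{e:single}, $\gamma>0$ is any constant that works for all $h$ and all $F$ in $C^1$.
One can take $\gamma=4$ when $n=1$ \cite{DSC}; for $n>1$, see \cite{ZQM} and the comment on $n=2$ in \cite{BB}.
The bound \eqref{e:var} is obvious for $n=1$ and is \cite[Theorem~D.2]{DLS} in general.
A short derivation is included in Section~\ref{sec:remarks}.

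\begin{theorem} \label{thm:LSI}
  Let $M$ be positive semidefinite with $\|M\|<n$. Then, for every $F$ in $C^1$,
  \begin{equation} \label{e:LSI}
    \ent_\nu(F^2) \leq \frac{2}{\gamma}\left(1+\frac{\|M\|}{n-\|M\|}\right)
    \sum_{x\in\Lambda}\nu(|\nabla_{\sigma_x}F|^2).
  \end{equation}
\end{theorem}

With $2n\|M\|$ in place of $\|M\|$ in the numerator, this is the theorem of Bauerschmidt and Bodineau \cite{BB}.
Their idea, which we keep, is to introduce an auxiliary field conditionally on which the spins are independent.
They then split the entropy into two terms, obtain an LSI for the field from the Bakry--\'Emery theorem \cite{BE},
and convert gradients in the field into gradients in the spins by a covariance estimate.
The recent short proofs for the Ising model in \cite{GMP} and \cite[Appendix~C.2]{Mix}
also prove an LSI for the field and transfer it to the spins.
A second approach decomposes the measure continuously, by stochastic localisation or the Polchinski flow
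\cite{EKZ,AJKPV,CE,BBD,AKV,CCP}. The constant in \eqref{e:LSI} is already available from that approach,
and \cite{AKV} also relaxes the condition on $M$.

What is new here is the proof. The LSI for the field and the transfer step are both replaced by
the pointwise inequality \eqref{e:pointwise}, which comes from Taylor's formula.
This inequality contains a free vector, and choosing it by matching quantiles bounds the error term by a divergence.
That last device is taken from the transport proofs of Gaussian inequalities by Talagrand \cite{Tal}
and Cordero-Erausquin \cite{Cor}; further credits are in Section~\ref{sec:remarks}.
Beyond \eqref{e:single}, \eqref{e:var} and calculus, we use only that relative entropy is nonnegative and that
a product of measures satisfying an LSI with a common constant satisfies it with that constant \cite{Led}.

The application in \cite{BB} to the Sherrington--Kirkpatrick (SK) model takes the following form.

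\begin{corollary}
  Let $n=1$ and $M=\beta G$, where $G$ is an $N\times N$ GOE matrix with off-diagonal variance $1/N$.
  If $0<\beta<1/4$ and $c>1/(2-8\beta)$, then with probability tending to $1$ as $N\to\infty$,
  \begin{equation}
    \ent_\nu(F^2)\leq c\sum_{x=1}^N\nu(|\nabla_{\sigma_x}F|^2) \quad\text{for all $F$.}
  \end{equation}
\end{corollary}

\begin{proof}
  The extreme eigenvalues of $G$ tend to $\pm2$ in probability \cite{AGZ}.
  Apply Theorem~\ref{thm:LSI}, with $\gamma=4$, to $M-\lambda_{\min}(M)\,\id$, whose norm tends to $4\beta$.
\end{proof}

For the Glauber dynamics of the SK model at larger $\beta$, see for instance \cite{AKV,Wang,BLO}.

\begin{proof}[Proof of Theorem~\ref{thm:LSI}]
If $M=0$ then $\nu$ is a product measure, so let $\theta=\|M\|/n\in(0,1)$.
Put $f=F^2$, normalised so that $\nu(f)=1$.
Let $A=(\|M\|\,\id-M)^{1/2}$. Then $|Av|^2\leq n\theta|v|^2$ for all $v$, and
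$\nu(d\sigma)\propto e^{|A\sigma|^2/2}\prod_x\mu(d\sigma_x)$.
With $g$ the standard Gaussian density on $\R^{n\Lambda}$, define probability densities $q,p$ on $\R^{n\Lambda}$
and probability measures $\mu_\varphi,\rho_\varphi$ on the spins by
\begin{equation} \label{e:Bayes}
  g(\varphi-A\sigma)\,\nu(d\sigma)=q(\varphi)\,\mu_\varphi(d\sigma),
  \qquad
  g(\varphi-A\sigma)\,f(\sigma)\,\nu(d\sigma)=p(\varphi)\,\rho_\varphi(d\sigma).
\end{equation}
The terms $|A\sigma|^2/2$ cancel, so $\mu_\varphi$ is the product of the measures $\mu^{(A\varphi)_x}$
and satisfies the LSI with the constant of \eqref{e:single}.
Since $\nu=\int\mu_\varphi\,q(\varphi)\,d\varphi$, it therefore suffices to prove
\begin{equation} \label{e:goal}
  \nu(f\log f)\leq\frac{1}{1-\theta}\int\ent_{\mu_\varphi}(f)\,q(\varphi)\,d\varphi.
\end{equation}

Fix $\varphi,v\in\R^{n\Lambda}$ and consider $u(t)=H(\rho_\varphi|\mu_{\varphi+tv})$ for $t\in\R$.
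Up to an affine function of $t$, this equals $\sum_x\log\mu(e^{(A\varphi+tAv)_x\cdot\sigma_x})$.
Hence $u''\leq|Av|^2/n\leq\theta|v|^2$ by \eqref{e:var}, and
\begin{equation} \label{e:Taylor}
  0\leq u(t)\leq u(0)+t\,u'(0)+\tfrac12\theta t^2|v|^2.
\end{equation}
The choice $t=-(1-\theta)/\theta$ gives $u'(0)\leq\frac{\theta}{1-\theta}u(0)+\frac{1-\theta}{2}|v|^2$,
and the choice $t=1$ then gives
\begin{equation} \label{e:upper}
  u(1)\leq\frac{u(0)}{1-\theta}+\frac{|v|^2}{2}.
\end{equation}
We can also compute $u(1)$ exactly. By \eqref{e:Bayes}, and since
$\nabla p(\varphi)=-p(\varphi)\rho_\varphi(\varphi-A\sigma)$,
\begin{equation} \label{e:exact}
  u(1)
  =\rho_\varphi\left(\log\frac{f(\sigma)\,g(\varphi-A\sigma)\,q(\varphi+v)}{g(\varphi+v-A\sigma)\,p(\varphi)}\right)
  =\rho_\varphi(\log f)+\frac{|v|^2}{2}-\frac{(v,\nabla p(\varphi))}{p(\varphi)}-\log\frac{p(\varphi)}{q(\varphi+v)}.
\end{equation}
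Insert this into \eqref{e:upper}, cancel $|v|^2/2$, and multiply by $p(\varphi)$.
As $p(\varphi)\rho_\varphi=q(\varphi)f\mu_\varphi$, the result is
\begin{equation} \label{e:pointwise}
  q(\varphi)\left(\mu_\varphi(f\log f)-\frac{\ent_{\mu_\varphi}(f)}{1-\theta}\right)
  \leq (v,\nabla p(\varphi))+p(\varphi)\log\frac{p(\varphi)}{q(\varphi+v)}.
\end{equation}
To obtain \eqref{e:goal}, we choose $v=v(\varphi)$ so that the right-hand side has nonpositive integral.

Number the coordinates of $\R^{n\Lambda}$, and let $P_i$ and $Q_i$ be the distribution functions of the $i$-th coordinate
given the preceding ones, under $p$ and $q$.
Set $v(\varphi)=T(\varphi)-\varphi$, where $T$ is the Knothe--Rosenblatt map \cite{Kno,Ros}:
its components $T_i=T_i(\varphi_1,\dots,\varphi_i)$ are defined successively by
\begin{equation} \label{e:T}
  Q_i(T_i\,|\,T_1,\dots,T_{i-1})=P_i(\varphi_i\,|\,\varphi_1,\dots,\varphi_{i-1}).
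\end{equation}
By \eqref{e:Bayes}, $P_i$ and $Q_i$ are smooth in all arguments, and they are averages of
translates of the standard normal distribution function by at most $R=\max_\sigma|A\sigma|$.
Thus $v$ is smooth, $|v_i|\leq2R$, and $\partial_iv_i>-1$.
Differentiating \eqref{e:T} in $\varphi_i$ and multiplying over $i$ gives
$q(\varphi+v)\prod_i(1+\partial_iv_i)=p(\varphi)$.
So the right-hand side of \eqref{e:pointwise} is
\begin{equation} \label{e:div}
  (v,\nabla p)+p\sum_i\log(1+\partial_iv_i)\leq(v,\nabla p)+p\dive v=\dive(pv).
\end{equation}
Finally, each $\partial_i(pv_i)$ has integral zero, because $pv_i$ vanishes at infinity.
(Fubini's theorem applies, as $\partial_i(pv_i)$ is bounded below by the integrable function $-p-2R|\nabla p|$.)
This proves \eqref{e:goal}.
\end{proof}

\section{Remarks and extensions}
\label{sec:remarks}

(i)
The proof of \eqref{e:goal} does not use \eqref{e:single}, and it is valid for every bounded density $f$.
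It also yields the approximate tensorisation of entropy known from \cite{AJKPV,CE,AKV}:
if $f$ is bounded and positive, and $f_x$ is its conditional expectation under $\nu$ given all spins but $\sigma_x$, then
\begin{equation}
  \ent_\nu(f)\leq\frac{n}{n-\|M\|}\sum_{x\in\Lambda}\nu\Bigl(f\log\frac{f}{f_x}\Bigr).
\end{equation}
Indeed, $\ent_m(f)\leq m(f\log(f/a)-f+a)$ for any constant $a>0$, so tensorisation of entropy \cite{Led} gives
$\ent_{\mu_\varphi}(f)\leq\sum_x\mu_\varphi(f\log(f/f_x)-f+f_x)$. Now insert this into \eqref{e:goal}.

\smallskip\noindent
(ii)
Replace $\mu$ in \eqref{e:nu} by compactly supported probability measures $\mu_x$ on $\R^n$,
which may include external fields.
Suppose that the probability measures proportional to $e^{h\cdot\sigma-\|M\||\sigma|^2/2}\mu_x(d\sigma)$
all satisfy \eqref{e:single}, and satisfy \eqref{e:var} with $\chi$ in place of $1/n$.
If $\theta=\chi\|M\|<1$, the same proof gives the LSI with prefactor $2/(\gamma(1-\theta))$.

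\smallskip\noindent
(iii)
For completeness, here is a proof of \eqref{e:var}. By continuity we may assume $s=|h|>0$.
By symmetry, the mean of $\mu^h$ has the form $m(s)h/s$, with $m(0)=0$.
The covariance matrix is the derivative of the mean in $h$, so its eigenvalues are $m'(s)\geq0$
and, with multiplicity $n-1$, $m(s)/s$.
Its trace is $1-m(s)^2$, which means that $(s^{n-1}m)'=s^{n-1}(1-m^2)$.
Integrating, and using that $m^2$ is nondecreasing, we get
\begin{equation}
  \frac{1-m(s)^2}{n}\leq\frac{m(s)}{s}\leq\frac1n,
  \qquad\text{and hence}\qquad
  m'(s)=1-m(s)^2-(n-1)\frac{m(s)}{s}\leq\frac1n.
\end{equation}

\smallskip\noindent
(iv)
The first identity in \eqref{e:Bayes} is the Hubbard--Stratonovich transform, a variant of the decomposition in \cite{BB}.
By \eqref{e:exact}, the bound $u''\leq\theta|v|^2$ expresses the uniform log-concavity of $q$,
which is the property that the earlier short proofs pass to the Bakry--\'Emery theorem.
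Our observation is that this is a bound on the second derivative of a relative entropy, and so of a nonnegative function.
The single expansion \eqref{e:Taylor} then controls the first derivative too,
and no Dirichlet form in $\varphi$ has to be introduced.
The resulting bound on $u'(0)$ is a form of the entropic stability of Chen and Eldan \cite{CE}.

\smallskip\noindent
(v)
The combination of a monotone map, the inequality $\log(1+t)\leq t$, and integration by parts
is how Talagrand proves his transport inequality \cite{Tal}
and how Cordero-Erausquin proves the LSI for uniformly log-concave measures \cite{Cor}.
Triangular maps were used to factorise entropy for such measures by Ascolani, Lavenant and Zanella \cite{ALZ}.
Semiconcavity was used to bound relative entropy by a transport cost, for entropic transport plans,
by Chiarini, Conforti, Greco and Tamanini \cite{CCGT}.
In the proof above only the field is transported, which is why discrete and continuous spins are treated alike.

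\end{document}
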